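\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Tor}{{\mathbb T}}
\newcommand{\Hs}{{\cal H}}
\begin{document}

\title{Generic rigidity of omni-potential flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flow is omni-potential if the map between the particle positions at any two times is the gradient of a convex function. The Zeldovich flows of cosmology have this property. Frisch, Podvigina, Villone and Zheligovsky obtained others by a formal local construction, for arbitrary initial velocity in two dimensions. They asked whether this can be done globally, and whether it can be done in higher dimensions. We answer both questions in the negative. In every dimension $d\ge2$ and on every domain, for a generic smooth initial velocity potential, all omni-potential flows are of Zeldovich type. In a periodic box this holds with probability one for Gaussian initial data. For $d\ge3$ the obstruction is local. For $d=2$ it is global: exact non-Zeldovich flows exist near every point where the initial Hessian has distinct eigenvalues, and this condition cannot be dropped.
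\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Cosmological reconstruction aims to recover the past motion of matter from its present distribution. The task becomes tractable when the map from initial positions $q$ to current positions $x$ is the gradient of a convex function. By Brenier's theorem \cite{brenier}, this map then solves the optimal transport problem with quadratic cost, and is determined by the initial and final densities. This is the basis of the Monge--Amp\`ere--Kantorovich (MAK) method \cite{nature,mnras}. The model case is the Zeldovich approximation \cite{zeldovich}, $x=q+t\nabla\varphi(q)$. Until trajectories cross, even the map between two arbitrary epochs is then the gradient of a convex function.

Frisch, Podvigina, Villone and Zheligovsky \cite{fpvz} called flows with this last property \emph{omni-potential}. They asked how many there are besides the flows of \emph{Zeldovich type},
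\begin{equation}
x(q,t)=\alpha(t)\,q+\beta(t)\nabla\varphi(q)+c(t).
\label{zel}
\end{equation}
(We have added a uniform translation to their definition.) They showed that omni-potentiality amounts to commutation of Hessians, a condition also found in the work of Kim and Milman \cite{km}, and they gave polynomial examples in all dimensions $d\ge2$. Their most general result is two-dimensional. A WKB series, whose convergence is not addressed, yields non-Zeldovich flows for an arbitrary smooth initial potential $\varphi$, near any point where its Hessian has distinct eigenvalues. They left two existence problems open: to extend this construction globally in space, and to decide whether such flows exist for arbitrary $\varphi$ when $d\ge3$.

The local equations are known in other settings. In geometry they describe Combescure transformations and commuting Codazzi tensors \cite{dft}. They also describe the entropies of the system of conservation laws $u_t+(\nabla\varphi(u))_x=0$. Conlon and Liu \cite{cl} and Tsarev \cite{tsarev} showed that entropies are abundant when there are Riemann coordinates. Jenssen and Kogan \cite{jk1,jk2} classified the local solutions for a prescribed eigenframe in three dimensions, and noted that a randomly chosen system of three or more equations should have few. For two equations the local theory gives infinitely many solutions. We know of no earlier result showing that they generically fail to exist globally.

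To state our results, let $\Hs(f)$ denote the Hessian of $f$. The initial potential $\varphi$ is always $C^\infty$. A point is \emph{umbilic} if $\Hs(\varphi)$ is a multiple of the identity there. A function $\psi$ of class $C^3$ is a \emph{companion} of $\varphi$ if $\Hs(\psi)$ and $\Hs(\varphi)$ commute at every point. It is \emph{trivial} if
\begin{equation}
\psi=\alpha|q|^2/2+\beta\varphi+\text{an affine function}
\label{triv}
\end{equation}
with constant $\alpha,\beta$. We call $\varphi$ \emph{rigid} on a connected open set if all its companions there are trivial. On the torus $\Tor^d=\R^d/(2\pi{\mathbb Z})^d$, potentials and companions are periodic. A set is \emph{residual} if it contains a countable intersection of open dense sets.

\begin{theorem}\label{t:main}
Let $d\ge2$.

(a) For every connected open $\Omega\subset\R^d$, the rigid potentials are residual in $C^\infty(\Omega)$, with the topology of locally uniform convergence of all derivatives. They are also residual in the Schwartz space ${\cal S}(\R^d)$.

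(b) The rigid potentials are residual in $C^\infty(\Tor^d)$. A random smooth periodic potential is rigid with probability one if the real Fourier coefficients of its non-constant modes are independent and have densities.

(c) If $d\ge3$, then in (a) and (b) ``rigid'' can be replaced by ``rigid on every connected open subset''.

If $\varphi$ is rigid, every omni-potential flow with initial velocity $\nabla\varphi$, on any time interval, is of Zeldovich type.
\end{theorem}

No growth or boundary condition is imposed on the flows in (a). The second theorem makes the two-dimensional construction of Ref.~\cite{fpvz} exact, and shows that its hypothesis is needed.

\begin{theorem}\label{t:two}
Let $d=2$.

(a) Suppose that $\varphi\in C^\infty(\R^2)$ has bounded Hessian, that $\inf|\partial_1\partial_2\varphi|>0$, and that $\int\sup_{q_1}|D^3\varphi|\,dq_2<\infty$. Then $\varphi$ has an infinite-dimensional space of smooth companions with bounded Hessian. Each non-trivial one yields a non-Zeldovich omni-potential flow on the whole plane with initial velocity $\nabla\varphi$.

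(b) For every smooth $\varphi$, such companions and flows exist near every non-umbilic point.

(c) There is a smooth $\varphi$ such that every companion defined near the origin is trivial in a smaller neighborhood of the origin.
\end{theorem}

The main new results are the case $d=2$ of Theorem~\ref{t:main} and Theorem~\ref{t:two}(c). The case $d\ge3$ is a short deduction from the known local equations, and Theorem~\ref{t:two}(a,b) uses only classical hyperbolic theory.

In Section~\ref{s:criteria} we reduce the problem to the study of companions. Section~\ref{s:high} treats $d\ge3$. In Section~\ref{s:exist} we construct two-dimensional flows, and in Section~\ref{s:global} we prove global rigidity in two dimensions. Section~\ref{s:cosmo} returns to cosmology, and Section~\ref{s:concl} lists what remains open. The Appendix constructs the rigid rings used in Section~\ref{s:global}.

\section{Criteria for rigidity}
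\label{s:criteria}

We first relate flows to companions (Sec.~\ref{sub:flows}). We then write the equations for a companion in the eigenframe of $\Hs(\varphi)$ (Sec.~\ref{sub:frame}), and single out a generic class of potentials (Sec.~\ref{sub:regular}).

\subsection{Flows and commuting Hessians}
\label{sub:flows}

A flow on $\Omega$ is a family of diffeomorphisms $x(\cdot,t)$, $0\le t\le t_*$, of $\Omega$ onto open subsets of $\R^d$, with $x(q,0)=q$. It is omni-potential if for all $t<\tau$ the map $x(\cdot,\tau)\circ x(\cdot,t)^{-1}$ is the gradient of a locally convex function. In particular, $x=\nabla_q\Phi(q,t)$. We assume only that each $\Phi(\cdot,t)$ is $C^3$, and that $(x(q,t)-q)/t\to\nabla\varphi(q)$ locally uniformly as $t\to0$. A flow on $\Tor^d$ is a flow on $\R^d$ such that $x(q,t)-\alpha(t)q$ is periodic for some scalar $\alpha(t)$.

The following lemma is the criterion of Ref.~\cite{fpvz}, in the form we need.

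\begin{lemma}\label{l:flow}
If $\varphi$ is rigid, every omni-potential flow with initial velocity $\nabla\varphi$ has the form \eqref{zel}. Conversely, let $\psi$ be a non-trivial companion on $\R^d$, with $\Hs(\varphi)$ and $\Hs(\psi)$ bounded. Then for small $t_*$ the potential $\Phi=|q|^2/2+t\varphi+t^2\psi$ defines an omni-potential flow that is not of Zeldovich type.
\end{lemma}

\begin{pf}
Put $H_t=\Hs(\Phi(\cdot,t))$. The Jacobian matrix of the map from time $t$ to time $\tau$ is $H_\tau H_t^{-1}$. It is symmetric exactly when $H_\tau$ and $H_t$ commute. So in an omni-potential flow $H_\tau$ commutes with $(H_t-I)/t$, which is the derivative of $(x-q)/t$. Since $H_\tau$ is $C^1$, we may let $t\to0$ in the sense of distributions. Thus $\Phi(\cdot,\tau)$ is a companion. On the torus it is the sum of $\alpha(\tau)|q|^2/2$, a linear function and a periodic companion. In both cases rigidity gives \eqref{zel}.

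For the converse, the matrices $H_t$ commute and lie between $I/2$ and $2I$ for small $t$. Each $\nabla\Phi(\cdot,t)$ is therefore a diffeomorphism of $\R^d$, and $H_\tau H_t^{-1}$ is symmetric and positive definite. The flow is not of the form \eqref{zel} because $\psi$ is non-trivial.
\end{pf}

\subsection{Equations in the eigenframe}
\label{sub:frame}

Consider a region where $\Hs(\varphi)$ has distinct eigenvalues $\lambda_j$, with smooth orthonormal eigenvectors $e_j$. We also regard the $e_j$ as directional derivatives. The Hessian of a companion $\psi$ has the same eigenvectors, with eigenvalues $\mu_j$. Put $\psi_{ijk}=D^3\psi(e_i,e_j,e_k)$, and define $\varphi_{ijk}$ likewise. Differentiating the entries of $\Hs(\psi)$ in this frame along $e_i$ gives
\begin{equation}
\psi_{ijj}=e_i\mu_j,\qquad
\psi_{ijk}=(\mu_j-\mu_k)\langle\nabla_{e_i}e_j,e_k\rangle\quad(j\ne k).
\label{frame}
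\end{equation}
The same holds for $\varphi$, with $\lambda$ in place of $\mu$. Hence, for all $i$ and all $j\ne k$,
\begin{equation}
\psi_{ijk}=\frac{\mu_j-\mu_k}{\lambda_j-\lambda_k}\,\varphi_{ijk}.
\label{slope}
\end{equation}

Suppose now that, with $C^1$ functions $a$ and $b$,
\begin{equation}
\Hs(\psi)=aI+b\,\Hs(\varphi).
\label{ab}
\end{equation}
When $d=2$, this holds for every companion away from the umbilics. Equation \eqref{ab} says that $d(\partial_l\psi)=a\,dq_l+b\,d(\partial_l\varphi)$. Its exterior derivative is
\begin{equation}
da\wedge dq_l+db\wedge d(\partial_l\varphi)=0,\qquad l=1,\dots,d.
\label{closed}
\end{equation}
Evaluating this on the pair $(e_j,e_k)$, we obtain
\begin{equation}
e_ka+\lambda_j\,e_kb=0\qquad(j\ne k).
\label{char}
\end{equation}

\begin{lemma}\label{l:glue}
Suppose that the non-umbilic points form a connected dense subset of $\Omega$. If \eqref{ab} holds with locally constant $a,b$ on a dense open subset, then $\psi$ is trivial on $\Omega$.
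\end{lemma}

\begin{pf}
At each non-umbilic point, define $a,b$ by projecting $\Hs(\psi)$ orthogonally onto the span of $I$ and $\Hs(\varphi)$. These functions are $C^1$ and their differentials vanish on a dense set, so they are constant. The Hessian of $\psi-a|q|^2/2-b\varphi$ then vanishes on a dense set, and hence everywhere.
\end{pf}

\subsection{Regular potentials}
\label{sub:regular}

We call $\varphi$ \emph{regular} if it satisfies two conditions.
\begin{itemize}
\item[(R1)] The traceless part of $\Hs(\varphi)$, as a map into the traceless symmetric matrices, is transverse to zero.
\item[(R2)] At a dense set of points, $\Hs(\varphi)$ has distinct eigenvalues and all the $\varphi_{ijk}$ are non-zero.
\end{itemize}
The target space in (R1) has dimension $d(d+1)/2-1$. So a regular potential has isolated umbilics if $d=2$, and none if $d\ge3$. In both cases Lemma~\ref{l:glue} applies on every connected open set.

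Below, a \emph{compact region} is the closure of a bounded connected open set with smooth boundary.

\begin{lemma}\label{l:regular}
If $K$ is a compact region or a torus, the regular potentials are residual in $C^\infty(K)$. The random potentials of Theorem~\ref{t:main}(b) are regular with probability one.
\end{lemma}

\begin{pf}
Let $\eta_1,\dots,\eta_r$ be the non-constant real Fourier modes of degree at most three. At any point, their linear combinations take all possible values of the second and third derivatives. Fix $\varphi$. By Sard's theorem, $\varphi+\sum t_j\eta_j$ satisfies (R1) for almost every $(t_1,\dots,t_r)$. Condition (R1) is open because $K$ is compact.

The pairs $(\Hs(\varphi),D^3\varphi)$ allowed in (R2) form an open set of full Lebesgue measure. Indeed, for each matrix with distinct eigenvalues, only finitely many hyperplanes of third derivatives are excluded. So at a fixed point the requirement in (R2) is open, and holds for almost every $(t_1,\dots,t_r)$. Imposing it at a countable dense set of points proves the first assertion. For the second, condition on all Fourier coefficients other than those of $\eta_1,\dots,\eta_r$.
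\end{pf}

Let $E$ be $C^\infty(\Omega)$ or ${\cal S}(\R^d)$. For a compact region $K$ in the domain, the restriction map $E\to C^\infty(K)$ is a continuous linear surjection of Fr\'echet spaces, and hence open. Preimages of residual sets are therefore residual. By exhausting the domain, we see that the regular potentials are residual in $E$.

\section{Rigidity in three and more dimensions}
\label{s:high}

\subsection{A local obstruction}

\begin{proposition}\label{p:high}
Let $d\ge3$, and let $\varphi$ have no umbilics in $\Omega$. Suppose that at a dense set of points $\Hs(\varphi)$ has distinct eigenvalues and $\varphi_{ijk}\ne0$ for all distinct $i,j,k$. Then $\varphi$ is rigid on every connected open subset of $\Omega$.
\end{proposition}

\begin{pf}
The points in question form an open set, and we work there. For distinct $i,j,k$, equation \eqref{slope} and the symmetry of third derivatives give
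\[
\frac{\mu_j-\mu_k}{\lambda_j-\lambda_k}=\frac{\psi_{ijk}}{\varphi_{ijk}}=\frac{\mu_i-\mu_k}{\lambda_i-\lambda_k}.
\]
So the points $(\lambda_j,\mu_j)$ are collinear, which means that \eqref{ab} holds with $C^1$ coefficients. For each $k$, equation \eqref{char} now holds for at least two different values $\lambda_j$. Hence $e_ka=e_kb=0$, and Lemma~\ref{l:glue} completes the proof.
\end{pf}

Regular potentials satisfy these hypotheses. With Lemma~\ref{l:regular}, this proves Theorem~\ref{t:main} for $d\ge3$.

\subsection{An explicit test in three dimensions}

For $d=3$ the obstruction is a single polynomial in the derivatives of $\varphi$. With $H=\Hs(\varphi)$ and the alternating symbol $\varepsilon_{ijk}$, put
\[
J=\sum_{i,j,k,l,m}\varepsilon_{ijk}\,(\partial_i\partial_l\partial_m\varphi)\,H_{lj}\,(H^2)_{mk}.
\]
In a positively oriented eigenframe,
\[
J=(\lambda_2-\lambda_1)(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)\,\varphi_{123}.
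\]
A potential without umbilics is thus rigid if $J\ne0$ on a dense set. For example,
\[
\varphi=q_1q_2q_3+(q_1^2-q_3^2)/2
\]
has no umbilics, and its $J$ is a polynomial with $J(0)=-2$. It admits no non-Zeldovich omni-potential flow on any ball, however small.

Conversely, suppose that the eigenvalues are distinct and $J\equiv0$. By \eqref{frame}, $\langle\nabla_{e_i}e_j,e_k\rangle=0$ for distinct indices. Each plane field $e_k^\perp$ is then integrable, so the eigenframe is tangent to a system of orthogonal coordinates. In this case the local companions are known to depend on three arbitrary functions of one variable \cite{cl,tsarev,jk2}. This three-dimensional alternative is essentially contained in Refs.~\cite{jk1,jk2}.

It also explains the three-dimensional examples of Ref.~\cite{fpvz}, which start from a homogeneous quartic with the symmetries of the cube. For such a quartic, $J$ has degree seven and is odd under nine reflections. It is therefore divisible by nine distinct linear forms, and must vanish identically.

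\section{Exact omni-potential flows in two dimensions}
\label{s:exist}

In two dimensions the commutator of $\Hs(f)$ and $\Hs(g)$ has one independent entry,
\[
[f,g]=(\partial_1^2f-\partial_2^2f)\,\partial_1\partial_2g-(\partial_1^2g-\partial_2^2g)\,\partial_1\partial_2f,
\]
and companions are the solutions of $[\varphi,\psi]=0$.

We prove Theorem~\ref{t:two}(a). Under its hypotheses, this equation reads
\[
\partial_2^2\psi+G\,\partial_1\partial_2\psi-\partial_1^2\psi=0,\qquad
G=\frac{\partial_1^2\varphi-\partial_2^2\varphi}{\partial_1\partial_2\varphi},
\]
with $G$ smooth and bounded. With $q_2$ as the evolution variable, it is strictly hyperbolic and has bounded characteristic speeds. Arbitrary Cauchy data in $C_c^\infty(\R)$ on the line $q_2=0$ therefore give a smooth solution on $\R^2$, which vanishes for $|q_1|\ge C(1+|q_2|)$.

It remains to bound its Hessian. By \eqref{frame} and \eqref{slope},
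\[
e_k\mu_j=\frac{e_k\lambda_j}{\lambda_j-\lambda_k}(\mu_j-\mu_k)\qquad(j\ne k).
\]
The gap $|\lambda_1-\lambda_2|$ and the second components of both $e_k$ are bounded away from zero. Integrating along characteristics, we find that $M(q_2)=\sup_{q_1}\max_j|\mu_j|$ satisfies
\[
M(q_2)\le M(0)+C\left|\int_0^{q_2}\sup_{q_1}|D^3\varphi(q_1,r)|\,M(r)\,dr\right|.
\]
Gronwall's inequality shows that $M$ is bounded, and Lemma~\ref{l:flow} gives the flows.

For part (b), move the non-umbilic point to the origin and rotate the axes so that $\partial_1\partial_2\varphi(0)\ne0$. Let $p$ be the quadratic Taylor polynomial of $\varphi$, and let $\theta\in C_c^\infty(\R^2)$ equal one near the origin. For small $r$, the potential $p+\theta(q/r)(\varphi-p)$ satisfies the hypotheses of (a) and agrees with $\varphi$ near the origin. The Cauchy data there are arbitrary, so the restricted companions still form an infinite-dimensional space.

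\section{Global rigidity in two dimensions}
\label{s:global}

We now show that, generically, none of these local solutions extends globally. In Sec.~\ref{sub:ident} we compare companions of two different potentials, which settles the periodic case. On a domain, that comparison produces boundary terms. They are controlled by the rings of Sec.~\ref{sub:ring}, and the proof is completed in Sec.~\ref{sub:domain}.

\subsection{Companions of two different potentials}
\label{sub:ident}

Let $K$ be $\Tor^2$, or a compact region with boundary curves $\Gamma_1,\dots,\Gamma_m$. A companion on $K$ is \emph{admissible} if it has the form \eqref{triv} near each $\Gamma_j$, with coefficients that may depend on $j$. On the torus every companion is admissible.

\begin{proposition}\label{p:compact}
For a residual set of $\varphi\in C^\infty(K)$, every admissible companion is trivial. On $\Tor^2$ this also holds with probability one for the random potentials of Theorem~\ref{t:main}(b).
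\end{proposition}

The argument is in the spirit of Uhlenbeck's proofs of generic properties of eigenfunctions \cite{uhl}. We have no Fredholm theory here, and use separability instead.

\medskip
\begin{pf}
By Lemma~\ref{l:regular}, it suffices to consider regular potentials. Let $\psi$ be an admissible companion of such a $\varphi$. Define $a,b$ by \eqref{ab} away from the finitely many umbilics, and let $\beta_j$ be the constant value of $b$ near $\Gamma_j$.

\emph{Step 1: $b$ is bounded.} Let $q_0$ be an interior umbilic. By (R1), the traceless part of $\Hs(\varphi)$ is a local diffeomorphism at $q_0$. Its norm is thus at least $c|q-q_0|$, and it takes every direction arbitrarily close to $q_0$. The traceless part of $\Hs(\psi)$ is parallel to it and is $C^1$. It must therefore vanish at $q_0$, and is $O(|q-q_0|)$. The ratio $b$ is bounded.

We can now associate with $(\varphi,\psi)$ the point $z=(\varphi,b,\beta_1,\dots,\beta_m)$ of the separable space
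\[
Z=C^2(K)\times L^2(K)\times\R^m .
\]
Let $S\subset Z$ be the set of points obtained from regular potentials and their \emph{non-trivial} admissible companions. For $z,z'\in Z$ define
\[
\Lambda_{z,z'}(\eta)=\int_K bb'\,[\varphi,\eta]\,dq-\sum_j\beta_j\beta_j'\oint_{\Gamma_j}\nabla\varphi\cdot d\nabla\eta ,
\]
where the $\Gamma_j$ carry the boundary orientation. This is a bounded linear functional of $\eta\in C^2(K)$. It depends continuously on $(z,z')$ in the dual norm.

\emph{Step 2: for all $z,z'\in S$,}
\begin{equation}
\Lambda_{z,z'}(\varphi'-\varphi)=0.
\label{orth}
\end{equation}
The bracket depends only on the traceless parts of the Hessians, so $[\psi,\psi']=bb'[\varphi,\varphi']$ almost everywhere. Moreover,
\[
[f,g]\,dq_1\wedge dq_2=\sum_l d(\partial_lf)\wedge d(\partial_lg)=d(\nabla f\cdot d\nabla g).
\]
Stokes' theorem gives
\[
\int_Kbb'[\varphi,\varphi']\,dq=\sum_j\oint_{\Gamma_j}\nabla\psi\cdot d\nabla\psi'.
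\]
Insert \eqref{triv} on each $\Gamma_j$. The forms $q\cdot dq$, $\nabla\varphi\cdot dq$ and $q\cdot d\nabla\varphi'$ are exact, and so are the terms coming from the affine parts. Only $\beta_j\beta_j'\oint\nabla\varphi\cdot d\nabla\varphi'$ remains. Thus $\Lambda_{z,z'}(\varphi')=0$. Also $\Lambda_{z,z'}(\varphi)=0$, because $[\varphi,\varphi]=0$ and $\nabla\varphi\cdot d\nabla\varphi$ is exact. This proves \eqref{orth}.

\emph{Step 3: $\Lambda_{z,z}\ne0$ for every $z\in S$.} Let $\eta$ be smooth and supported in the interior of $K$, away from the umbilics. Integrating by parts, using \eqref{closed}, and integrating by parts again, we get
\[
\Lambda_{z,z}(\eta)=2\sum_l\int b\,\partial_l\eta\;db\wedge d(\partial_l\varphi)
=-2\int b\,da\wedge d\eta=2\int\eta\,da\wedge db .
\]
The last step holds for $a\in C^1$ by smooth approximation. If $\Lambda_{z,z}=0$, then $da\wedge db=0$. By \eqref{char}, this means that
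\[
(\lambda_1-\lambda_2)(e_1b)(e_2b)=0 .
\]
Suppose that $e_1b\ne0$ on an open set. There $e_2b=0$, and $e_2a=0$ by \eqref{char}. Take local coordinates $(u,v)$ with $\partial_u$ parallel to $e_1$ and $\partial_v$ parallel to $e_2$. Then $a$ and $b$ depend only on $u$, and so does $\lambda_2=-\partial_ua/\partial_ub$. Hence $\varphi_{222}=e_2\lambda_2$ vanishes on an open set, contrary to (R2).

So $e_1b=0$, and symmetrically $e_2b=0$. Then $da=0$ by \eqref{char}, and $\psi$ is trivial by Lemma~\ref{l:glue}. This contradicts $z\in S$.

\emph{Step 4: the exceptional potentials form a small set.} Fix $z_0\in S$ and put $\ell=\Lambda_{z_0,z_0}$. By Step 3 there is a smooth $\eta$ with $\ell(\eta)\ne0$. On the torus we can take $\eta$ to be a non-constant Fourier mode, since the modes span a dense subspace of $C^2$ and $\ell(1)=0$. Put $\sigma=|\ell(\eta)|/(2\|\eta\|_{C^2})$. Choose a neighborhood $O$ of $z_0$ such that $\|\Lambda_{z,z'}-\ell\|\le\sigma$ for all $z,z'\in O$.

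Let $F$ be the closure in $C^\infty(K)$ of the set of first components of the points of $O\cap S$. By \eqref{orth} and passage to the limit,
\[
|\ell(\varphi'-\varphi)|\le\sigma\|\varphi'-\varphi\|_{C^2}\qquad\text{for all }\varphi,\varphi'\in F.
\]
If $\varphi'-\varphi=t\eta$, this forces $t=0$. So the closed set $F$ meets each line parallel to $\eta$ at most once, and is nowhere dense. On the torus it has probability zero, as we see by conditioning on all Fourier coefficients except that of $\eta$.

Since $Z$ is separable, countably many of the sets $O$ cover $S$. The corresponding sets $F$ contain every regular potential that has a non-trivial admissible companion.
\end{pf}

This proves Theorem~\ref{t:main}(b) for $d=2$.

\subsection{Rigid rings}
\label{sub:ring}

On a domain, nothing obliges a companion to be admissible. The next statement shows that the potential itself can enforce this, in a way that survives perturbation.

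\begin{proposition}\label{p:ring}
Let $\Gamma\subset\R^2$ be a smooth simple closed curve that is not a circle, and let $V$ be a neighborhood of $\Gamma$. There are a compact annulus $A\subset V$ containing $\Gamma$ in its interior, a function $\varphi_*\in C_c^\infty(V)$ and a number $\delta>0$ with the following property. If $\|\varphi-\varphi_*\|_{C^3(A)}<\delta$, then every companion of $\varphi$ defined near $A$ is trivial in a neighborhood of $\Gamma$.
\end{proposition}

The proof is in the Appendix. The two families of characteristics are trapped on opposite sides of $\Gamma$. Each trap suppresses one of the two waves that make up a companion, and a maximum principle across $\Gamma$ then eliminates both.

The traps are analogues of the hyperbolic principal cycles of Gutierrez and Sotomayor \cite{gs}; circles are exceptional in that theory too \cite{gms}. That a closed characteristic can constrain regular solutions is familiar from wave equations near compact Cauchy horizons \cite{petersen}. We do not use results from these works.

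Fix $A,\varphi_*,\delta$ for a given curve. We say that $\varphi$ \emph{has a ring} along $\Gamma$ if some non-zero multiple of $\varphi$ satisfies the inequality of Proposition~\ref{p:ring}. This is an open condition. It gives the same conclusion, since non-zero multiples of $\varphi$ have the same companions.

\subsection{Arbitrary domains and umbilic points}
\label{sub:domain}

We prove Theorem~\ref{t:main}(a) for $d=2$. Let $E$ be $C^\infty(\Omega)$, or ${\cal S}(\R^2)$ with $\Omega=\R^2$. Exhaust $\Omega$ by compact regions $K_n\subset\operatorname{int}K_{n+1}$, none of whose boundary curves is a circle. Apply Proposition~\ref{p:ring} to the boundary curves of $K_n$, with disjoint neighborhoods contained in $\Omega\setminus K_{n-1}$. Let $g_n$ be the sum of the resulting functions $\varphi_*$. Let $O_n\subset E$ be the open set of potentials that have rings along all these curves.

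If $f\in C_c^\infty(\Omega)$ and $n$ is large, then $f$ is supported in $K_{n-1}$, so $f+tg_n\in O_n$ for every $t\ne0$. Since $C_c^\infty(\Omega)$ is dense in $E$, the open set $\bigcup_{n\ge n_0}O_n$ is dense for each $n_0$. Thus a residual set of potentials belongs to infinitely many $O_n$. By the remark after Lemma~\ref{l:regular}, a residual set is also regular and satisfies the conclusion of Proposition~\ref{p:compact} on every $K_n$.

Take $\varphi$ in both sets, and let $\psi$ be any companion on $\Omega$. For infinitely many $n$, it is admissible on $K_n$ and hence trivial there. The coefficients in \eqref{triv} are determined by the restriction to $K_1$, because $\varphi$ is regular. So $\psi$ is trivial on $\Omega$. This completes the proof of Theorem~\ref{t:main}.

For Theorem~\ref{t:two}(c), let $E$ be the Fr\'echet space of functions in $C^\infty(\R^2)$ that vanish to infinite order at the origin. It contains $C_c^\infty(\R^2\setminus\{0\})$ as a dense subspace. It also restricts onto $C^\infty(K)$ for every compact region $K$ that avoids the origin. Let $\Gamma$ be a non-circular ellipse centered at the origin, and choose the annuli for the curves $\Gamma/n$ so that they shrink to the origin.

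The argument just given yields a $\varphi\in E$, regular away from the origin, with two properties. It has rings along $\Gamma/n$ for infinitely many $n$. And it has only trivial admissible companions on the region between any two of the curves $\Gamma/n$. A companion defined near the origin is then trivial between $\Gamma/n$ and $\Gamma/n'$, for one fixed $n$ and arbitrarily large $n'$. It is therefore trivial inside $\Gamma/n$, including at the origin by continuity.

\section{Cosmological implications}
\label{s:cosmo}

Initial conditions in a periodic box are usually drawn from a statistically homogeneous Gaussian field. Suppose that its power spectrum is positive at every non-zero wavevector and decays faster than any power, as it does after Gaussian smoothing. Theorem~\ref{t:main}(b) then applies. With probability one, the only omni-potential flows in the box with the given initial velocity are of Zeldovich type. With Gaussian smoothing the potential is real-analytic, so analyticity does not restore flexibility.

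MAK reconstruction is exact between two epochs when the map between them is the gradient of a convex function. For such initial data, this can hold for all pairs of epochs only under Zeldovich-type dynamics. Any other model violates it for some pair, even if its map from the initial time is always potential, as in second-order Lagrangian perturbation theory. In three dimensions the violation occurs in every ball on which the flow is not of Zeldovich type. These statements concern exact omni-potentiality, and do not bound the error of a reconstruction.

\section{Concluding remarks}
\label{s:concl}

Both existence problems of Ref.~\cite{fpvz} have negative answers, for generic data and in all the dimensions concerned. Non-Zeldovich flows with arbitrary initial velocity exist only in two dimensions, and in general only locally and away from umbilics.

The notion of genericity in Theorem~\ref{t:main}(a) cannot be strengthened in two obvious ways. First, ``residual'' cannot be replaced by ``open and dense''. Compactly supported potentials are dense, and any smooth function supported outside the support of $\varphi$ is a companion. Second, on $\R^2$ the topology cannot be replaced by the Whitney topology. The potentials covered by Theorem~\ref{t:two}(a) include a Whitney neighborhood of $q_1q_2$.

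Some questions remain. Our rings are explicit, but the globally rigid two-dimensional potentials are obtained by category or by probability. We do not know whether the rigid potentials on $\Tor^2$ contain an open dense set. Nor do we know whether a generic periodic potential in two dimensions can have non-trivial companions that are not periodic. Finally, we have not treated flows whose potentials are less regular than $C^3$.

\appendix
\section*{Appendix: Construction of a rigid ring}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

Here we prove Proposition~\ref{p:ring}. The annulus consists of a central layer and two collars. Their widths are governed by two parameters $0<\delta\le\epsilon^2$. We first choose $\epsilon$ small, and then $\delta$.

\subsection{The potential}

Parametrize $\Gamma$ by arclength as $\gamma(s)$, with length $L$, unit tangent $T$, unit normal $N$ and curvature $\kappa$, so that $T'=\kappa N$. Use coordinates $q=\gamma(s)+yN(s)$ near $\Gamma$, and put $h=1-\kappa y$. In the frame $(T,N)$, the Hessian of a function $f$ has entries
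\begin{equation}
f_{TT}=h^{-1}\partial_s(h^{-1}\partial_sf)-\kappa h^{-1}\partial_yf,\qquad
f_{TN}=\partial_y(h^{-1}\partial_sf),\qquad
f_{NN}=\partial_y^2f.
\label{entries}
\end{equation}

Since $\Gamma$ is not a circle, $\oint\kappa'^2ds>0$. The function $g_0=-L\kappa'/\oint\kappa'^2ds$ satisfies $\oint\kappa g_0'\,ds=L$. So there is a periodic $g_1$ with $g_1'=1-\kappa g_0'$. Then $g=g_0(s)+g_1(s)y$ has $g_{TN}=1$ on $\Gamma$.

Fix $c>0$ with $c\max|\kappa'|<1$, and define
\[
D_\pm=\frac{\pm1}{1\mp c\kappa'},\qquad \nu_\pm=\kappa+D_\pm,\qquad
k_\pm=-\frac{\kappa'}{D_\pm}=\mp\kappa'+c\kappa'^2 .
\]
Thus $D_+>0>D_-$, and both $k_\pm$ have positive mean. The functions
\[
w_\pm(s)=\int_s^\infty\exp\Bigl(-\int_s^rk_\pm\Bigr)dr
\]
are positive and periodic, and satisfy $w_\pm'=k_\pm w_\pm-1$.

Let $\chi$ be a smooth function that vanishes on $(-\infty,-1]$, and whose third derivative is even, non-negative, supported in $[-1,1]$ and of integral one. Then $\chi(r)=r^2/2+\text{const}$ for $r\ge1$. The layer and the collars are
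\[
A_0=\{|y|\le\delta\},\qquad A_\pm=\{\pm y\ge\delta,\ D_\pm y\le2\epsilon w_\pm\}.
\]
Their union $A$ lies in $V$ for small $\epsilon$. Near $A$ we set
\begin{equation}
\varphi_*=-y+\epsilon g+\delta^2\nu_+(s)\,\chi(y/\delta)+\delta^2\nu_-(s)\,\chi(-y/\delta),
\label{star}
\end{equation}
and we extend it to a function in $C_c^\infty(V)$.

Let $\|\varphi-\varphi_*\|_{C^3(A)}<\delta$, and let $\psi$ be a companion near $A$. The estimates below show that $\varphi$ has no umbilics in $A$. Order the eigenvalues as $\lambda_1>\lambda_2$, define $a,b$ by \eqref{ab}, and introduce the continuous one-forms
\[
\xi_j=da+\lambda_j\,db,\qquad j=1,2.
\]
By \eqref{char}, $\xi_j$ vanishes on the eigenvector of the other eigenvalue. In the sense of distributions,
\begin{equation}
d\xi_j=d\lambda_j\wedge db=\frac{d\lambda_j\wedge(\xi_1-\xi_2)}{\lambda_1-\lambda_2}.
\label{forms}
\end{equation}
This will give transport equations for continuous functions, with continuous right-hand sides. By straightening the vector field, one sees that such equations hold classically along each integral curve.

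Put
\[
U_j=\xi_j(\partial_s),\qquad M=\max_{A_0}\max_j|U_j|.
\]
Our aim is to show that $M=0$.

\subsection{Estimates in the collars}

We claim that, for small $\epsilon$,
\begin{equation}
|U_1|\le M/2\ \text{ on }y=\delta,\qquad |U_2|\le M/2\ \text{ on }y=-\delta.
\label{half}
\end{equation}
In this subsection constants are independent of $\epsilon$, $\delta$ and $\varphi$. We work in one collar, and drop the subscript $\pm$ from $D$, $\nu$, $k$ and $w$.

In the collar $y=O(\epsilon)$, and $\varphi=-y+\nu y^2/2+\epsilon g$ up to an error $O(\epsilon^2)$ in $C^3$. By \eqref{entries}, the entries of the Hessian have bounded first derivatives, and
\begin{gather*}
\varphi_{TN}=\epsilon+\nu'y+O(\epsilon^2),\qquad \varphi_{NN}-\varphi_{TT}=D+O(\epsilon),\\
\partial_y\varphi_{TN}=\nu'+O(\epsilon),\qquad \partial_s\varphi_{NN}=\nu'+O(\epsilon).
\end{gather*}
So there is a nearly tangential eigenvector $X=\partial_s+m\partial_y$, with eigenvalue $\lambda_T$, and a nearly normal one $Y=\partial_y+n\partial_s$, with eigenvalue $\lambda_N$. Orthogonality gives $n=-m/h^2$. Since $\varphi_{TN}=O(\epsilon)$, diagonalizing the $2\times2$ matrix gives
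\begin{equation}
\begin{gathered}
m=-\frac{\epsilon+\nu'y}{D}+O(\epsilon^2),\qquad \partial_ym=-\frac{\nu'}{D}+O(\epsilon),\\
\lambda_N-\lambda_T=D+O(\epsilon),\qquad X\lambda_N=\nu'+O(\epsilon).
\end{gathered}
\label{expand}
\end{equation}
The first derivatives of $m$, $n$, $\lambda_T$ and $\lambda_N$ are bounded.

\emph{The collar traps the integral curves of $-X$.} On its edge $|y|=\delta$, we have
\[
X|y|=-\epsilon/|D|+O(\epsilon^2)<0 .
\]
Next, \eqref{expand} gives $X(Dy)=-\epsilon+kDy+O(\epsilon^2)$. On the other edge, where $Dy=2\epsilon w$, it follows that
\[
X(Dy-2\epsilon w)=\epsilon+O(\epsilon^2)>0 .
\]
Thus $-X$ points into the collar on both edges.

\emph{Transport equations.} Write the two forms as
\[
da+\lambda_Ndb=P\,(dy-m\,ds),\qquad da+\lambda_Tdb=R\,(ds-n\,dy),
\]
with continuous $P$ and $R$. Equation \eqref{forms} becomes
\begin{align}
XP&=\Bigl(\frac{X\lambda_N}{\lambda_N-\lambda_T}-\partial_ym\Bigr)P+\frac{Y\lambda_N}{\lambda_N-\lambda_T}\,R,\label{eqP}\\
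YR&=O(|P|+|R|).\label{eqR}
\end{align}
By \eqref{expand}, the coefficient of $P$ in \eqref{eqP} is
\[
2\nu'/D+O(\epsilon)=2(\log|D|)'-2k+O(\epsilon).
\]
Since $k$ has positive mean, the integral of this coefficient along an arc of $X$ of $s$-length $t$ is at most $C-c_0t$, with $c_0>0$. The backward integral curve of $X$ through any point stays in the collar forever, and $P$ is bounded there. Integrating \eqref{eqP} from $s=-\infty$, we obtain
\[
\max_{A_\pm}|P|\le C\max_{A_\pm}|R|.
\]

Every point of the collar is joined to the edge $y=\pm\delta$ by an arc of $Y$ that lies in the collar and has length $O(\epsilon)$. So \eqref{eqR} gives
\[
\max_{A_\pm}|R|\le\max_{y=\pm\delta}|R|+C\epsilon\max_{A_\pm}|R| .
\]
For small $\epsilon$, these two bounds imply $\max_{A_\pm}|P|\le C\max_{y=\pm\delta}|R|$.

On $A_+$ we have $\lambda_N=\lambda_1$, so that $U_1=-mP$ and $U_2=R$. On $A_-$ we have $\lambda_N=\lambda_2$, so that $U_2=-mP$ and $U_1=R$. In both cases $|R|\le M$ on the edge $y=\pm\delta$. Since $m=O(\epsilon)$, the claim \eqref{half} follows.

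\subsection{A maximum principle in the layer}

Now fix $\epsilon$. Constants may depend on $\epsilon$, but not on $\delta$ or $\varphi$. In $A_0$, the derivatives $\partial_s^i\partial_y^j$ of the last two terms of \eqref{star} are $O(\delta^{2-j})$. By \eqref{entries}, the entries of $\Hs(\varphi)$ are bounded, and so are all their first derivatives except $\partial_y\varphi_{NN}$. For small $\delta$,
\[
\varphi_{TN}=\epsilon+O(\delta)\ge\epsilon/2,\qquad
\partial_y\varphi_{NN}=\delta^{-1}(\nu_+-\nu_-)\,\chi'''(y/\delta)+O(1).
\]
Hence $\lambda_1-\lambda_2\ge\epsilon$, and both eigenvectors are uniformly transverse to $T$. We write them as $\partial_y+n_j\partial_s$. The quantities $n_j$, $\partial_sn_j$ and $\partial_s\lambda_j$ are bounded. Moreover,
\[
\partial_y\lambda_j=(e_j\cdot N)^2\,\partial_y\varphi_{NN}+O(1).
\]
Since $\nu_+>\nu_-$ and $\chi'''\ge0$, this gives $-C\le\partial_y\lambda_j\le C/\delta$.

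We have $\xi_1=U_1(ds-n_2\,dy)$ and $\xi_2=U_2(ds-n_1\,dy)$. Let $c_j$ be the positive part of $\partial_y\lambda_j/(\lambda_1-\lambda_2)$, so that $0\le c_j\le C/\delta$. The negative part is bounded, and \eqref{forms} becomes
\begin{align*}
(\partial_y+n_2\partial_s)U_1&=c_1(U_1-U_2)+O(M),\\
(\partial_y+n_1\partial_s)U_2&=c_2(U_1-U_2)+O(M).
\end{align*}
Integrate the first equation downward from $y=\delta$, and the second upward from $y=-\delta$. In each case the unknown relaxes toward the other one. Its value is a weighted mean of its boundary value, with weight $\rho=\exp(-\int c_j\,|dy|)$, and of values of the other unknown, with total weight $1-\rho$, up to an error $O(\delta M)$. The layer has width $2\delta$, so $\rho\ge\rho_0>0$ with $\rho_0$ independent of $\delta$. By \eqref{half},
\[
|U_j|\le\rho M/2+(1-\rho)M+C\delta M\le(1-\rho_0/2+C\delta)\,M
\]
throughout $A_0$. For small $\delta$, this forces $M=0$.

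Then $\xi_1=\xi_2=0$ in $A_0$, so $a$ and $b$ are constant there. By \eqref{ab}, $\psi$ is trivial on the neighborhood $|y|<\delta$ of $\Gamma$. This proves Proposition~\ref{p:ring}.

\end{document}
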